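\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\HQ}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}\newcommand{\s}{\mathfrak s}
\newcommand{\sgl}{\mathfrak{sl}}\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}\newcommand{\symp}{\mathfrak{sp}}
\newcommand{\ba}{{\bar\alpha}}\newcommand{\bW}{\overline W}
\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The classification of metric parabolic geometries]
{A short proof of the classification\\ of metric parabolic geometries}
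\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Calderbank, Slov\'ak and Sou\v cek classified the types of subriemannian metric
which satisfy their algebraic linearization condition, on parabolic geometries
with irreducible horizontal distribution. We give a short proof of this
classification, in which one equation on highest weights replaces the
decomposition of tensor products for each parabolic subalgebra. The proof covers
all real simple Lie algebras, and corrects a few entries of the original tables.
\end{abstract}
\maketitle

\section{Introduction}

A parabolic geometry of type $G/P$ comes with a family of Weyl connections, and
with a distribution $\mathcal H$ induced by the socle $\h$ of the $\p$-module
$\g/\p$, see~\cite{CS}. The metrizability problem asks for metrics on
$\mathcal H$ which are parallel along $\mathcal H$ for one of these connections.
For projective structures it has long been known to reduce to a linear system
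(see~\cite{EM}). Calderbank, Slov\'ak and Sou\v cek~\cite{CSS} traced this
reduction to a property of the module $B\leq S^2\h$ in which the inverse metric
takes its values.

We assume throughout that $\g$ is a real simple Lie algebra and that $\h$ is
irreducible. The action of $\p$ on $\h$ factors through the reductive quotient
$\p_0$, and we call a $\p_0$-module \emph{nontrivial} if the semisimple part of
$\p_0$ acts nontrivially. Let $c\colon\h^*\otimes S^2\h\to\h$ denote the
contraction, and also its complexification. The definition of~\cite{CSS} then
takes the following form.

\begin{defn}\label{d:alc}
A submodule $B\leq S^2\h$ satisfies the \emph{algebraic linearization condition}
(ALC) if it is nontrivial and irreducible, it has nondegenerate elements, and
$(V\otimes W)\cap\ker c$ is irreducible or zero for all irreducible components
$V$ of $\h^*\otimes\C$ and $W$ of $B\otimes\C$.
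\end{defn}

The main classification theorem~\cite[Theorem~2]{CSS} lists the triples
$(\g,\p,B)$ satisfying the ALC. Its proof runs through the parabolic subalgebras,
decomposes $S^2\h$ for each, and then examines $\h^*\otimes B$ for each summand
$B$. We know of no other proof. Hermitian metrics for complex $\g$ were also
studied by P\'u\v cek~\cite{P}, and Frost~\cite{Frost} classified a related
family of geometries with $\mathcal H=TM$ by means of symmetric R-spaces.

Our proof needs neither decomposition. The ALC says that a certain tensor product
has only two components: the Cartan product and the image of the contraction. An
old observation of Dynkin~\cite{Dynkin} also provides a second component, whose
highest weight is obtained by subtracting the simple roots along a path in the
Dynkin diagram. The two descriptions must agree. The resulting
equation~\eqref{eq:key} shows that the path has at most one neighbour, and so it
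can be solved for all simple Lie algebras at once. The nondegenerate solutions
are symmetric forms, skew forms and Clifford multiplication, and it remains only
to see where these fit into the diagram of $\g$.

We use standard facts on highest weights, spinors and Satake diagrams, and no
result of~\cite{CSS}. The reduction to one or two crossed nodes, and the argument
for hermitian metrics in \S\ref{ss:complex}, follow that paper. We obtain the
classification in its full generality, but our list differs slightly from the
printed one: one family must be deleted, two need parity conditions, and some real
forms must be added. (All comparisons are with the arXiv version of~\cite{CSS}.)

Section~\ref{s:bg} collects the standard facts. In section~\ref{s:key} we derive
and solve the weight equation, and in section~\ref{s:class} we state and prove the
classification (Theorem~\ref{main}). Section~\ref{s:diff} confirms each
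correction to the tables directly.

\section{Background and basic examples}\label{s:bg}

\subsection{Crosses and branches}\label{ss:cross}

We refer to~\cite[\S\S2.3, 3.2 and Appendix B]{CS} for the facts in this
subsection. Let $\Delta$ be the Dynkin diagram of $\g\otimes\C$. We identify its
nodes with simple roots, number them as in~\cite{Bourbaki}, and write $\omega_a$
for the fundamental weight of a node $a$. The real form $\g$ determines an
involution $\alpha\mapsto\ba$ of $\Delta$, given on the white nodes of the Satake
diagram by the arrows. Parabolic subalgebras correspond to sets of white nodes,
the \emph{crosses}, which are stable under this involution.

The module $\h\otimes\C$ has one irreducible summand $\h_\alpha$, of highest
weight $-\alpha$, for each cross $\alpha$. The central weights of these summands
are linearly independent, and conjugation takes $\h_\alpha$ to $\h_\ba$. Hence
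irreducibility of $\h$ means that the crosses are $\alpha$ and $\ba$, which may
coincide.

A \emph{branch} is a connected component $S$ of the set of uncrossed nodes. The
branches correspond to the simple ideals $\s$ of $\p_0\otimes\C$. Thus, if we
ignore the centre, an irreducible complex module is a tensor product with one
factor for each branch. The factor of $\h_\alpha$ on $S$ is trivial unless $S$ is
adjacent to $\alpha$. In that case its highest weight is $m\omega_a$, where $a$ is
the neighbour of $\alpha$ in $S$ and $m=-\langle\alpha,a^\vee\rangle$. Here $m=1$
unless $\alpha$ is longer than $a$.

In a split form all nodes are white and there are no arrows, while in a compact
form all are black. The other real forms in types $A$--$D$, $E_6$ and $G_2$ have
the following white nodes and arrows. Here and below, $\ell$ is the rank and
$p\leq q$.
\begin{equation}\label{eq:satake}
\begin{array}{ll}
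\sgl(p+1,\HQ),\ \symp(p,q)& 2,4,\dots,2p\\
\su(p,q)& k\leftrightarrow\ell+1-k\text{ for }k\leq p\\
\so(p,q)& 1,\dots,p,\text{ with }\ell-1\leftrightarrow\ell\text{ if }q=p+2\\
\so^*(2\ell)&\text{the even nodes, with }\ell-1\leftrightarrow\ell
  \text{ if $\ell$ is odd}\\
E_{6(2)}& 2,\ 4,\ 1\leftrightarrow6,\ 3\leftrightarrow5\\
E_{6(-14)}& 2,\ 1\leftrightarrow6\\
E_{6(-26)}& 1,\ 6
\end{array}
\end{equation}

\subsection{Tensor products of length two}\label{ss:ex}

The \emph{length} of a module is its number of irreducible summands. An
irreducible self-dual module $F$ is \emph{orthogonal} or \emph{symplectic}
according as the invariant line in $F\otimes F$ is symmetric or skew. Duality acts
on highest weights by the nontrivial diagram automorphism in types $A_n$
($n\geq2$), $D_n$ ($n$ odd) and $E_6$, and trivially otherwise. We write $L_n$ for
the defining module of $\sgl(n,\C)$ or its dual. So $L_1=\C$ is orthogonal, $L_2$
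is symplectic, and $L_n$ is not self-dual for $n\geq3$.

\begin{ex}[Traces]\label{e:trace}
The $\sgl(X)$-modules $X^*\otimes X$ and $X^*\otimes S^2X$ (for $\dim X\geq2$) and
$X^*\otimes\Lambda^2X$ (for $\dim X\geq3$) have length two: each is the sum of its
trace and tracefree parts.
\end{ex}

\begin{ex}[Clifford multiplication]\label{e:cliff}
Let $Z=\C^N$, $N\geq5$, be the defining module of $\so(N,\C)$. Let $X$ and $Y^*$
be the two half-spin modules if $N$ is even, and let both be the spin module if
$N$ is odd. Clifford multiplication embeds $Z$ in
$\operatorname{Hom}(Y^*,X)=X\otimes Y$, and non-null vectors give nondegenerate
tensors. The module $X^*\otimes Z$ has length two, being the sum of $Y$ and the
Cartan product. For $N=5,7,10,14$ we have $Y\cong X$, and $Z$ lies in $S^2X$ if
$N=10$ and in $\Lambda^2X$ if $N=5,7,14$ (see~\cite{Deligne} for these signs).
\end{ex}

\section{The linearization condition as a weight equation}\label{s:key}

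\subsection{Dynkin's second component}

Write $V_\mu$ for the irreducible module with highest weight $\mu$. The
\emph{support} of $\mu$ is the set of nodes $a$ with
$\langle\mu,a^\vee\rangle\neq0$. The Cartan product $V_{\mu+\lambda}$ occurs
exactly once in $V_\mu\otimes V_\lambda$, and Dynkin~\cite{Dynkin} found a further
component.

\begin{prop}\label{p:dynkin}
Let $\mu,\lambda$ be nonzero dominant integral weights of a complex simple Lie
algebra. Let $\gamma_1,\dots,\gamma_r$ be a shortest path in its diagram from the
support of $\mu$ to that of $\lambda$ \textup(so $r=1$ if they meet\textup), and
put $\gamma=\gamma_1+\dots+\gamma_r$. Then $V_{\mu+\lambda-\gamma}$ occurs in
$V_\mu\otimes V_\lambda$.
\end{prop}
\begin{proof}
Let $e_i,f_i,h_i$ be Chevalley generators for $\gamma_i$. Take highest weight
vectors $u_0\in V_\mu$ and $w_r\in V_\lambda$, and put $u_i=f_iu_{i-1}$ and
$w_{i-1}=f_iw_i$. The vector $u_{i-1}$ is killed by $e_i$ and has
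$h_i$-weight $p_i>0$, so $e_iu_i=p_iu_{i-1}$; in particular $u_i\neq0$. For $j<i$
we have $e_ju_i=p_jf_i\cdots f_{j+1}u_{j-1}=0$, because $f_{j+1}$ commutes with
$f_1,\dots,f_{j-1}$ and kills $u_0$. The remaining simple root vectors commute
with $f_1,\dots,f_i$, so they also kill $u_i$. Symmetrically, $e_iw_{i-1}=q_iw_i$
with $q_i>0$, and all other simple root vectors kill $w_{i-1}$. Hence
$\sum_{i=0}^rt_i\,u_i\otimes w_i$ is a highest weight vector when $t_0=1$ and
$p_it_i=-q_it_{i-1}$.
\end{proof}

\subsection{Reduction to branches}

Let $W\leq S^2\h\otimes\C$ be irreducible. By comparing central weights, and
exchanging $\alpha$ with $\ba$ if necessary, we may suppose that
$W\leq S^2\h_\alpha$, or that $\alpha\neq\ba$ and $W\leq\h_\alpha\otimes\h_\ba$.
Put $\beta=\alpha$ or $\beta=\ba$ accordingly, so that
$W\leq\h_\alpha\otimes\h_\beta$. Let $X_S,Y_S,Z_S$ be the factors of
$\h_\alpha,\h_\beta,W$ on a branch $S$, and call $S$ \emph{active} if $Z_S$ is
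nontrivial. Since $Z_S$ occurs in $X_S\otimes Y_S$, we have $Y_S\cong X_S^*$ on
each inactive branch.

We call $W$ \emph{admissible} if it is nontrivial and
$(\h_\delta^*\otimes W)\cap\ker c$ is irreducible or zero for each cross $\delta$.

\begin{prop}\label{p:red}
A nontrivial $W$ is admissible if and only if $\h_\alpha^*\otimes W$ and
$\h_\beta^*\otimes W$ have length at most two and, when $\beta\neq\ba$, the module
$\h_\ba^*\otimes W$ is irreducible. In this case\textup:
\begin{enumerate}
\item[(i)] each cross is adjacent to at most one active branch, and $\ba$ is
adjacent to none if $\beta\neq\ba$\textup;
\item[(ii)] $W$ has multiplicity one in $\h_\alpha\otimes\h_\beta$, so it is the
tensor product of uniquely determined submodules $Z_S\leq X_S\otimes Y_S$.
\end{enumerate}
Further, $B$ satisfies the ALC if and only if $B\otimes\C$ has nondegenerate
elements and equals $W+\bW$ for an admissible $W$.
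\end{prop}
\begin{proof}
The contraction maps $\h_\alpha^*\otimes W$ onto $\h_\beta$ and
$\h_\beta^*\otimes W$ onto $\h_\alpha$, and it kills $\h_\ba^*\otimes W$ when
$\beta\neq\ba$. This gives the first claim. The length of $\h_\delta^*\otimes W$
is the product of the lengths on the branches. An active branch adjacent to
$\delta$ contributes at least two, by Proposition~\ref{p:dynkin}, and any other
branch contributes one. This gives (i). The multiplicity in (ii) equals that of
$\h_\beta$ in $\h_\alpha^*\otimes W$, and this module is multiplicity free, as its
length is at most two and the Cartan product occurs once.

Finally, an irreducible $B$ always has $B\otimes\C=W+\bW$ with $W$ irreducible.
Conversely, if $W$ is admissible then so is $\bW$, and by (ii) the two are equal
or nonisomorphic. Hence $W+\bW$ is the complexification of an irreducible real
module, and has no other irreducible submodules.
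\end{proof}

Here we have used that $B$ has nondegenerate elements if and only if $B\otimes\C$
does, the determinant being a polynomial.

\subsection{The weight equation}

The next result is the main step of the proof.

\begin{prop}\label{p:key}
Let $W$ be admissible, and let $S$ be an active branch adjacent to both $\alpha$
and $\beta$ \textup(which may coincide\textup). Write $X,Y,Z$ for $X_S,Y_S,Z_S$.
Then one of the following holds\textup:
\begin{enumerate}
\item[(a)] $\s=\sgl(X)$, $Y\cong X$, and $Z$ is $S^2X$ or $\Lambda^2X$\textup;
\item[(b)] $S$ has type $B_n$, $n\geq2$, or $D_n$, $n\geq4$, and $X,Y,Z$ are as in
Example~\textup{\ref{e:cliff};}
\item[(c)] $\s=\sgl(Z)$, $\dim Z=2n+1\geq5$, and $X\cong Y\cong\Lambda^nZ^*$.
\end{enumerate}
In particular, $X$ and $Y$ determine $Z$, apart from the choice in \textup{(a)}.
\end{prop}
\begin{proof}
The highest weights of $X$ and $Y^*$ are $m\omega_a$ and $m\omega_b$, where $b$ is
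the image of $a$ under an automorphism of $S$. Indeed, duality acts by such an
automorphism; and if $\beta\neq\alpha$, the involution of $\Delta$ preserves $S$,
the only branch adjacent to both crosses.

Let $\lambda\neq0$ be the highest weight of $Z^*$. Let $\Gamma$ be a shortest path
in $S$ from $a$ to the support of $\lambda$, with last node $z$ and sum $\gamma$.
The module $X\otimes Z^*$ has length at most two and contains $Y^*$. Since
$m\omega_b\neq m\omega_a+\lambda$, this is not the Cartan product, so it is the
component of Proposition~\ref{p:dynkin}. Thus
\begin{equation}\label{eq:key}
\lambda=\gamma-m\omega_a+m\omega_b.
\end{equation}
At a node of $S\setminus\Gamma$ adjacent to $\Gamma$, the coefficient of $\gamma$
in the basis of fundamental weights is negative. As $\lambda$ is dominant, we
conclude that
\begin{equation}\label{eq:nbr}
\text{no node of $S\setminus\Gamma$ other than $b$ is adjacent to $\Gamma$.}
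\end{equation}

Suppose first that $a=b$. Then $\Gamma=S$ and $\lambda=\gamma$. If $S=\{a\}$, then
$X\otimes Z^*=S^m\C^2\otimes S^2\C^2$, which has length three unless $m=1$, so (a)
holds. Otherwise $a\neq z$, so $\langle\gamma,a^\vee\rangle=0$, which says that
$a$ is the short end of a double edge. The path $S$ therefore has type $B_n$, with
spin node $a$, and $\gamma$ is the highest weight of the defining module. A
connected Dynkin diagram has at most one multiple edge, so $m=1$ and (b) holds.

Now suppose that $a\neq b$. Then $S$ has a nontrivial automorphism, so its type is
$A_n$, $D_n$ or $E_6$. By~\eqref{eq:nbr},
$\gamma=\omega_a+\omega_z-\varepsilon\omega_b$, where $\varepsilon=0$ if
$\Gamma=S$ and $\varepsilon=1$ otherwise. The coefficient of $\omega_a$
in~\eqref{eq:key} gives $1-m=0$ if $z\neq a$, and $2-m>0$ if $z=a$. Hence
\[
m=1,\qquad\lambda=\omega_z+(1-\varepsilon)\omega_b.
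\]
If $a$ is an end node of $S$, then so is $b$. Thus $S\setminus\{b\}$ is connected,
and lies in $\Gamma$ by~\eqref{eq:nbr}. This excludes $E_6$. In type $A_n$, the
node $z$ is $b$ or its neighbour, which gives (a). In type $D_n$, the three end
nodes are $a,b,z$, which gives (b).

If $a$ is not an end node of $S$, it has a neighbour outside $\Gamma$, which must
be $b$. Adjacent nodes related by an automorphism are the middle nodes of
$A_{2n}$, say $a=n\geq2$ and $b=n+1$. Then $z=1$ by~\eqref{eq:nbr}, which
gives (c).
\end{proof}

\section{Classification for irreducible $\h$}\label{s:class}

We describe $B$ by the highest weights of the components of $B^*\otimes\C$,
omitting the coefficients at the crosses. The names of the cases are those
of~\cite{CSS}.

\begin{thm}\label{main}
Let $\g$ be a real simple Lie algebra, and $\p$ a parabolic subalgebra for which
$\h$ is irreducible. A $\p$-submodule $B\leq S^2\h$ satisfies the ALC if and only
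if, up to renumbering the nodes by an automorphism of $\Delta$, one of the
following holds\textup:
\begin{itemize}
\item $(\g,\p,B)$ is listed in Table~\textup{\ref{t:1}}, \textup{\ref{t:2}}
or~\textup{\ref{t:3};}
\item $(\g,\p,B)$ is the complexification of an entry of
Table~\textup{\ref{t:2}}, regarded as real\textup;
\item $\g=\so(3,5)$ with node $2$ crossed, $\h=\R^2\otimes\R^{1,3}$ and
$B=\Lambda^2\R^2\otimes\Lambda^2\R^{1,3}$.
\end{itemize}
\end{thm}

\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
Case&Crosses&Weight&$\g$\\\hline
$A_\ell^h$&$1,\bar1$&$\omega_\ell+\omega_{\bar\ell}$&$\sgl(\ell+1,\C)$, $\ell\geq2$\\
$B_\ell^h$&$\ell,\bar\ell$&$\omega_1+\omega_{\bar1}$&$\so(2\ell+1,\C)$, $\ell\geq2$\\
$G_2^h$&$1,\bar1$&$\omega_2+\omega_{\bar2}$&$G_2^\C$\\\hline
\end{tabular}
\smallskip\caption{Complex $\g$, hermitian metrics}\label{t:1}
\end{table}

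\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|}\hline
Case&Cross&Weight&Range&$\g$\\\hline
$A_\ell^{1,1}$&$1$&$2\omega_\ell$&$\ell\geq2$&$\sgl(\ell+1,\R)$\\
$A_\ell^{1,2}$&$2$&$\omega_{\ell-1}$&$\ell=2p+1\geq5$&
 $\sgl(\ell+1,\R)$; $\sgl(p+1,\HQ)$\\
$B_\ell^{1,k}$&$k$&$2\omega_1$&$2\leq k\leq\ell$&
 $\so(p,q)$, $p+q=2\ell+1$, $k\leq p$\\
$C_4^{1,2}$&$2$&$\omega_4$&&$\symp(8,\R)$; $\symp(2,2)$; $\symp(1,3)$\\
$C_\ell^{1,k}$&$k$&$\omega_2$&$4\leq k<\ell$, $k$ even&
 $\symp(2\ell,\R)$; $\symp(p,q)$, $p+q=\ell$, $k\leq2p$\\
$D_\ell^{1,k}$&$k$&$2\omega_1$&$2\leq k\leq\ell-2$&
 $\so(p,q)$, $p+q=2\ell$, $k\leq p$;\\
&&&&$\so^*(2\ell)$, $k$ even\\
$E_6^{1,1}$&$1$&$\omega_6$&&$E_{6(6)}$; $E_{6(-26)}$\\
$G_2^{1,1}$&$1$&$2\omega_2$&&$G_{2(2)}$\\\hline
\end{tabular}
\smallskip\caption{One cross}\label{t:2}
\end{table}

\begin{table}[!ht]\small\renewcommand{\arraystretch}{1.25}
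\begin{tabular}{|l|l|l|l|l|}\hline
Case&Crosses&Weights&Range&$\g$\\\hline
$A_3^{2,1}$&$1,3$&$2\omega_2$&&$\su(1,3)$; $\su(2,2)$\\
$A_\ell^{2,k}$&$k,\ell+1-k$&$\omega_1+\omega_\ell$&$2\leq k\leq\ell/2$&
 $\su(p,q)$, $p+q=\ell+1$, $k\leq p$\\
$A_{2k+1}^{2,s}$&$k,k+2$&$\omega_2$, $\omega_{2k}$&$k\geq4$ even&
 $\su(k,k+2)$; $\su(k+1,k+1)$\\
$A_{2k}^{2,s}$&$k,k+1$&$2\omega_1$, $2\omega_{2k}$&$k\geq2$&$\su(k,k+1)$\\
$D_\ell^{2,s}$&$\ell-1,\ell$&$2\omega_1$&$\ell\geq4$&
 $\so(\ell-1,\ell+1)$; $\so^*(2\ell)$, $\ell$ odd\\
$D_\ell^{2,h}$&$\ell-1,\ell$&$\omega_2$&$\ell\geq5$ odd&
 $\so(\ell-1,\ell+1)$; $\so^*(2\ell)$\\
$E_6^{2,h}$&$1,6$&$\omega_2$&&$E_{6(2)}$; $E_{6(-14)}$\\\hline
\end{tabular}
\smallskip\caption{Two crosses on a connected diagram}\label{t:3}
\end{table}

\begin{proof}[Outline of Proof]
By Proposition~\ref{p:red}, we must find the admissible $W$ for which $W+\bW$ has
nondegenerate elements. We do this below for one cross, for complex $\g$, and for
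two crosses on a connected diagram. Every module that we retain is admissible, by
the length criterion of Proposition~\ref{p:red} and the two examples in
\S\ref{ss:ex}. The last columns of Tables~\ref{t:2} and~\ref{t:3} are read
from~\eqref{eq:satake}: they list the real forms in which the crosses are white
and form one orbit of the involution.
\end{proof}

\subsection{Proof of Theorem~\ref{main} when there is one cross}\label{ss:one}

Let $W$ be admissible. Every branch is adjacent to $\alpha$, so exactly one branch
$S$ is active. Write $\h_\alpha=X\otimes F$, where $X=X_S$ and $F$ collects the
other factors. Then $F$ is self-dual and $W=Z\otimes\phi$, where
$\phi\in F\otimes F$ is invariant, hence nondegenerate. Since $W$ is symmetric,
\begin{equation}\label{eq:sign}
Z\leq S^2X\text{ if $F$ is orthogonal},\qquad
Z\leq\Lambda^2X\text{ if $F$ is symplectic}.
\end{equation}
By Proposition~\ref{p:key}, $W$ is therefore determined by $S$.

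All elements of $W$ are degenerate if $Z=\Lambda^2X$ with $\dim X$ odd. The same
is true in case (c), because the determinant is a homogeneous polynomial on $Z$,
of positive degree, invariant under $SL(Z)$. In these two situations $X$ is not
self-dual, so $S$ is active for $\bW$ as well. Thus $\bW=W$, and we may discard
$W$. In all other situations $W$ has nondegenerate elements, and it remains to
locate $S$ in $\Delta$.

\smallskip
In case (a), $S$ is a \emph{tail}: a branch of type $A_{k-1}$, with
$k=\dim X\geq2$, attached to $\alpha$ at an end node with $m=1$. We need $F$ to be
orthogonal, or else symplectic with $k\geq4$ even (for $k=2$, $\Lambda^2X$ is
trivial). A tail runs inwards from an end of $\Delta$ and contains no trivalent
node or multiple edge. So, up to automorphisms of $\Delta$, the tails are as
follows.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
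$\Delta$&Tail&$F$&Outcome\\\hline
$A_\ell$&$\{j+1,\dots,\ell\}$&$L_j$&$A_\ell^{1,1}$, $A_\ell^{1,2}$\\
$B_\ell$, $\ell\geq2$&$\{1,\dots,k-1\}$, $k\leq\ell$&
 $\C^{2\ell+1-2k}$, orthogonal&$B_\ell^{1,k}$\\
$C_\ell$, $\ell\geq3$&$\{1,\dots,k-1\}$, $k\leq\ell-1$&
 $\C^{2\ell-2k}$, symplectic&$C_\ell^{1,k}$\\
$D_\ell$, $\ell\geq4$&$\{1,\dots,k-1\}$, $k\leq\ell-2$&
 $\C^{2\ell-2k}$, orthogonal&$D_\ell^{1,k}$\\
$G_2$&$\{2\}$&$\C$&$G_2^{1,1}$\\
$C_\ell$, $\ell\geq3$&$\{\ell\}$&$L_{\ell-1}$&none\\
$D_\ell$, $\ell\geq5$&$\{\ell\}$&$L_2\otimes L_{\ell-2}$&none\\
$F_4$&$\{1\}$; $\{1,2\}$; $\{4\}$&$S^2L_3$; $L_2$; $L_3$&none\\
$E_\ell$&any&not self-dual&none\\\hline
\end{tabular}
\end{center}
For the last line, note that $\alpha$ is at distance $0$, $1$, $2$ or $3$ from the
trivalent node. Accordingly $F$ has as a factor $L_n$ with $n\geq3$,
$\Lambda^2L_n$ with $n\geq5$, a half-spin module of $D_5$, or a $27$-dimensional
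module of $E_6$. None of these is self-dual.

\smallskip
In case (b), $Y=X$ forces $n$ to be odd in type $D_n$. Attaching $\alpha$ to a
spin node of $S$ then gives a Dynkin diagram only for $S=B_2,B_3,D_5,D_7$, where
it gives $C_3,F_4,E_6,E_8$. Hence $(\Delta,\alpha,\dim Z,F)$ is one of
\[
(C_\ell,\ell-2,5,L_{\ell-2}),\quad(F_4,4,7,L_1),\quad
(E_\ell,6,10,L_{\ell-5}),\quad(E_8,1,14,L_1).
\]
By~\eqref{eq:sign} and Example~\ref{e:cliff}, $F$ must be orthogonal in the third
case and symplectic in the others. This leaves $C_4^{1,2}$ and, after reflecting
the diagram, $E_6^{1,1}$.

\smallskip
Each crossed diagram that we have found carries just one $W$, so that $\bW=W$,
except for $D_4$ with node $2$ crossed, where any of the three branches may be
active. There $\g\cong\so(p,q)$ with $p\geq2$, and the semisimple part of $\p_0$
is $\sgl(2,\R)\oplus\so(p-2,q-2)$. Conjugation preserves each of the three complex
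simple ideals unless $(p,q)=(3,5)$, when it exchanges two of them. This pair gives
the last item of the theorem. The modules with $\bW=W$ belong to $D_4^{1,2}$ by
triality; the algebra $\so(2,6)\cong\so^*(8)$ appears under its first or second
name according as the active node is white or black.

\subsection{Proof of Theorem~\ref{main} when $\g$ is complex}\label{ss:complex}

Here $\Delta$ consists of two copies of a connected diagram, with one cross in
each. If $\beta=\alpha$, then $\h_\ba^*\otimes W$ is automatically irreducible,
and $W\oplus\bW$ has nondegenerate elements if and only if $W$ does, as tensors on
$\h_\alpha$. So $W$ is one of the modules found in \S\ref{ss:one}, and $B$ is $W$
regarded as real. This is the second item of the theorem.

If $\beta=\ba$, then $W$ is all of the irreducible module $\h_\alpha\otimes\h_\ba$,
which has nondegenerate elements. It is admissible if and only if
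$\h_\alpha^*\otimes\h_\alpha$ has length two. This product contains the scalars
and the ideal $\s$ of each branch adjacent to $\alpha$. So the condition is that
there is one such branch, and $\s=\sgl(\h_\alpha)$. These are the tails with
$F=\C$ in the list above, and they give Table~\ref{t:1}.

\subsection{Proof of Theorem~\ref{main} when $\Delta$ is connected with two
crosses}\label{ss:two}

Write $\h_\alpha=E\otimes F$ and $\h_\ba=E'\otimes F'$. Here $F,F'$ are the
factors on the \emph{middle} branch, adjacent to both crosses, and $E,E'$ are
those on the \emph{outer} branches; an absent branch contributes $\C$. As the
crosses are exchanged by an automorphism of $\Delta$, there are four
possibilities.
\begin{center}\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
$\Delta$&Crosses&$E,E'$&$F,F'$\\\hline
$A_\ell$&$k<\ell+1-k$&$L_k$&$F=L_{\ell+1-2k}$, $F'\cong F^*$\\
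$D_\ell$&$\ell-1,\ell$&$\C$&$F=L_{\ell-1}$, $F'\cong F$\\
$E_6$&$1,6$&$\C$&the two half-spin modules of $D_4$\\
$E_6$&$3,5$&$L_2$&$F=L_3$, $F'\cong F$\\\hline
\end{tabular}
\end{center}

Suppose $\beta=\alpha$. By Proposition~\ref{p:red}(i), the middle branch is not
active, so $F$ is self-dual and $E$ is nontrivial. Hence $\Delta=A_\ell$, $k\geq2$
and $\dim F\leq2$. If $\dim F=1$ then $W=S^2E$, which is $A_{2k}^{2,s}$. If
$\dim F=2$ then $W=\Lambda^2E\otimes\Lambda^2F$, and $W\oplus\bW$ is nontrivial
with nondegenerate elements exactly when $k\geq4$ is even. This is
$A_{2k+1}^{2,s}$.

Suppose $\beta=\ba$. If there are outer branches, they are active, so the middle
branch is not, and $F'\cong F^*$. Hence $\Delta=A_\ell$ and
$W=E\otimes E'\otimes\mathrm{id}_F$, which is $A_\ell^{2,k}$. If there are none,
the middle branch is active and Proposition~\ref{p:key} applies. For $A_\ell$ it
requires $F^*\cong F$, so $\ell=3$ and $W=S^2F$, which is $A_3^{2,1}$. For
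$D_\ell$ it gives $W=S^2F$ or $\Lambda^2F$, which are $D_\ell^{2,s}$ and
$D_\ell^{2,h}$. For $E_6$ it gives $W=\C^8$, which is $E_6^{2,h}$. Each of these
modules is the only admissible one of its dimension in $\h_\alpha\otimes\h_\ba$,
so $\bW=W$. All have nondegenerate elements, except for $\Lambda^2F$ with $\ell$
even. This gives Table~\ref{t:3} and completes the proof.\qed

\section{Examples where the tables differ}\label{s:diff}

We have merged the rows $B_\ell^{1,k}$ and $B_\ell^{1,\ell}$ of~\cite{CSS}, placed
the second cross of $A_\ell^{2,k}$ as in the text of that paper, and omitted the
growth vectors, which depend only on $(\g,\p)$. The remaining differences are
listed below. Each can be checked independently of section~\ref{s:key}.

\begin{ex}[A family which fails the ALC]
Table~3 of~\cite{CSS} has a row $A_\ell^{2,h}$, for $\ell\geq6$. In the notation
of \S\ref{ss:two}, it has $k=2$, $\dim F=\ell-3\geq3$ and
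$W=\Lambda^2E\otimes\Lambda^2F\leq S^2\h_\alpha$. The module
$\h_\ba^*\otimes W\cong E'^*\otimes F\otimes\Lambda^2F$ lies entirely in $\ker c$,
and has the nonzero proper submodule $E'^*\otimes\Lambda^3F$. Hence the ALC fails.
\end{ex}

\begin{ex}[Parity conditions]
The metrics in $A_{2k+1}^{2,s}$ and $D_\ell^{2,h}$ are built from skew forms in
dimensions $k$ and $\ell-1$. They can be nondegenerate only if $k$ is even and
$\ell$ is odd, respectively. The second condition appears in the text
of~\cite{CSS}, but its table imposes it only for $\so^*(2\ell)$.
\end{ex}

\begin{ex}[Further real forms]
When $B\otimes\C$ is irreducible, the ALC depends only on the complexification.
The Satake diagram of $E_{6(-14)}$ has white nodes $1\leftrightarrow6$, so this
algebra belongs with $E_{6(2)}$ in the row $E_6^{2,h}$. Likewise, node $k=2j$ of
$\symp(p,q)$ corresponds to isotropic subspaces of quaternionic dimension $j$. The
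bound in $C_\ell^{1,k}$ is therefore $k\leq2p$, in place of $k\leq p$.
\end{ex}

\begin{ex}[A Lie contact geometry]
Let $\g=\so(3,5)$ with node $2$ crossed. Then
$\h\otimes\C=E\otimes E_+\otimes E_-$, where all three factors have dimension two
and conjugation exchanges $E_+$ with $E_-$. The module
$B=\Lambda^2\R^2\otimes\Lambda^2\R^{1,3}$ is irreducible over $\R$, with
complexification $S^2E_+\oplus S^2E_-$, and it has nondegenerate elements. The
kernel of $c$ on $(\h^*\otimes\C)\otimes S^2E_\pm$ is the irreducible module
$E\otimes S^3E_\pm\otimes E_\mp$. So $B$ satisfies the ALC, although it is absent
from the tables of~\cite{CSS}.
\end{ex}

\end{document}
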